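\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\ls}{\lesssim}
\newcommand{\Hp}{{H^p(\Theta)}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{\Large\bf A Direct Proof of the Hardy Space Boundedness of\\ Variable Anisotropic Singular Integrals\footnotetext{{\it 2020 Mathematics Subject Classification}. 42B20, 42B30, 42B25.
\endgraf{\it Key words and phrases.} ellipsoid cover, Hardy space, grand maximal function, singular integral.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
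\maketitle

\vspace{-1.2cm}
\begin{center}
\begin{minipage}{13cm}\small
\noindent{\bf Abstract.}
Bownik, Li, and Li proved that singular integral operators adapted to a continuous ellipsoid cover $\Theta$ of $\rn$ map the Hardy space $\Hp$ boundedly into itself and into $L^p$, for every $0<p\le1$. We give a short proof that starts from the definition of $\Hp$ and needs neither the atomic, the molecular, nor the Calder\'on--Zygmund decomposition. For boundedness on $\Hp$ it also requires fewer derivatives and fewer vanishing moments.
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

For $0<p\le1$, singular integrals are naturally studied on the Hardy spaces of Fefferman and Stein \cite{fs}. This theory was carried over to parabolic dilations by Calder\'on and Torchinsky \cite{ct} and to expansive matrices by Bownik \cite{b}. Dekel, Petrushev, and Weissblat \cite{dpw} then let the anisotropy change with the point and the scale. Their spaces $\Hp$ are built on the ellipsoid covers $\Theta$ of Dahmen, Dekel, and Petrushev \cite{ddp}. Molecules for these spaces are treated in \cite{abr}, and the subject has a monograph \cite{d}.

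Bownik, Li, and Li \cite{bll} defined singular integral operators $T$ of order $s$ in this setting. Their main theorems state that $T$ maps $\Hp$ to $L^p$ when $s$ is large, and to $\Hp$ when in addition $T$ preserves vanishing moments. Their proof sends atoms to molecules and splits molecules back into atoms. Since bounds on atoms do not by themselves control an operator \cite{b2}, it also needs an atomic decomposition that converges in $L^q$. To obtain one, they pass to a pointwise continuous cover, reopen the Calder\'on--Zygmund and atomic decompositions of \cite{dpw}, and use the vector-valued maximal inequality.

We prove both theorems without these tools. Apart from basic analysis, we quote only that $\Theta$ makes $\rn$ a space of homogeneous type, and the $L^2$ bound for the Hardy--Littlewood maximal operator on that space.

The argument is as follows. Let $E_t$ be a smoothing operator at scale $t\in\Z$ that reproduces polynomials, and let $\{\phi_i\}$ be a partition of unity at the same scale. The functions
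\[
d_i=(E_{t+1}-E_t)(\phi_if)
\]
are localized, have vanishing moments, and are bounded by nearby values of the grand maximal function $M^\circ f$. Their sum over $t<\tau$ is $E_\tau f$. It converges absolutely in $L^2$, so $T$ can be applied term by term. Let $h_k$ collect the terms for which the local infimum of $M^\circ f$ is about $2^k$. Because the series telescopes, $|h_k|\ls2^k\mathbf 1_{\Omega_k}$, where $\Omega_k$ is a level set of $M^\circ f$. On $\Omega_k$ we estimate $Th_k$ in $L^2$, and off $\Omega_k$ we add up the tails of the $Td_i$. The same argument applies to $M^\circ T$, which gives the second theorem. For $T$ equal to the identity it gives the density of $L^2\cap\Hp$ in $\Hp$.

Several ingredients have a history. Grouping a reproducing formula by the level sets of a maximal function goes back to Calder\'on \cite{c}; see also Wilson \cite{w}. The closest earlier argument is the proof of the Euclidean atomic decomposition by Dekel, Kerkyacharian, Kyriazis, and Petrushev \cite{dkkp}, which contains a telescoping bound like our Lemma \ref{stop}. That proof relies on commuting convolutions, which are unavailable here; we localize $f$ before applying $E_{t+1}-E_t$ instead. We also omit its last step, the cutting of $h_k$ into atoms. In its place we use a Marcinkiewicz integral estimate, as in \cite[Chapter I]{s70}, in the spirit of R.~Fefferman's criterion on product spaces \cite{rf}. Operators like $E_t$ appear in \cite{ddp,dhp}. The Taylor expansions in Lemmas \ref{decay} and \ref{maxdecay} are classical \cite[Chapter III]{s93}, and Lemma \ref{decay} corresponds to \cite[Lemma 5.10]{bll}.

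Sections \ref{s2} and \ref{s3} contain the definitions of $\Theta$ and $\Hp$ and their first consequences. Section \ref{s4} gives the decomposition and a boundedness criterion. The main results, Theorems \ref{mainH} and \ref{mainL}, are stated in Section \ref{s5} and proved in Section \ref{s6}.

We close with notation. We write $D\ls F$ if $D\le CF$, and $D\sim F$ if $D\ls F\ls D$. The constant $C$ may depend on $n$, $p$, the parameters of $\Theta$, the operator at hand, and the integer $L$ and constant $A$ fixed in Section \ref{s4}. When a hypothesis contains $\ls$, the constants in the conclusion also depend on the one in the hypothesis. The open Euclidean unit ball is $\mathbb B^n$, the pairing $\langle\cdot,\cdot\rangle$ is bilinear, and $\partial_v^j=(v\cdot\nabla)^j$.

\section{Ellipsoid Covers and Their Quasi-Distance}\label{s2}

\begin{definition}[\cite{ddp}]
Let $\theta_{x,t}=x+M_{x,t}(\mathbb B^n)$ for $x\in\rn$ and $t\in\R$, where the matrices $M_{x,t}$ are invertible, and put $|v|_{x,t}:=|M_{x,t}^{-1}v|$. The family $\Theta=\{\theta_{x,t}\}$ is a {\it continuous ellipsoid cover} if there are positive constants $a_1,\dots,a_6$ such that $a_12^{-t}\le|\theta_{x,t}|\le a_22^{-t}$ and
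\begin{equation}\label{shape}
a_5^{-1}2^{a_6(t'-t)}|v|_{x,t}\le|v|_{y,t'}\le a_3^{-1}2^{a_4(t'-t)}|v|_{x,t},\qquad v\in\rn,
\end{equation}
whenever $t\le t'$ and $\theta_{x,t}\cap\theta_{y,t'}\ne\emptyset$.
\end{definition}

Condition \eqref{shape} is the usual shape condition on $\|M_{x,t}^{-1}M_{y,t'}\|$ and $\|M_{y,t'}^{-1}M_{x,t}\|$, written in terms of norms. It forces $a_6\le a_4$. Set
\[
\rho(x,y):=\inf\{|\theta|:\ \theta\in\Theta,\ x,y\in\theta\},\qquad B(x,r):=\{y:\rho(x,y)<r\}.
\]

\begin{proposition}[{\cite[Proposition 2.1]{dhp}, \cite[Proposition 2.10]{ddp}}]
The function $\rho$ is finite and symmetric, vanishes exactly on the diagonal, and satisfies $\rho(x,y)\le\kappa(\rho(x,z)+\rho(z,y))$ for some $\kappa\ge1$. Moreover, $|B(x,r)|\sim r$.
\end{proposition}

A ball is a union of ellipsoids containing its center, so it is open and star-shaped about that center. Summing over dyadic annuli gives
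\begin{equation}\label{tail}
\int_{B(z,r)^\complement}\rho(y,z)^{-1-\varepsilon}\,dy\le C_\varepsilon r^{-\varepsilon},\qquad\varepsilon>0.
\end{equation}

\begin{lemma}\label{geo}
Let $x,y\in\rn$, $t\in\R$, and $\lambda=2^t\rho(x,y)$.
\begin{enumerate}
\item[\rm(i)] $\min(\lambda^{a_4},\lambda^{a_6})\ls|y-x|_{x,t}\ls\max(\lambda^{a_4},\lambda^{a_6})$.
\item[\rm(ii)] If $\lambda\ls1$ and $|t-t'|\ls1$, then $|\cdot|_{x,t}\sim|\cdot|_{y,t'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $x\neq y$. Write $\rho(x,y)=2^{-m}$. Both points lie in some $\theta_{w,\tau}$ with $|\tau-m|\ls1$, so $|y-x|_{x,m}\ls|y-x|_{w,\tau}\le2$. If $a_22^{-c}<1$, then $y\notin\theta_{x,m+c}$, so $1\le|y-x|_{x,m+c}\ls|y-x|_{x,m}$. Thus $|y-x|_{x,m}\sim1$. Now compare $\theta_{x,t}$ with $\theta_{x,m}$ by \eqref{shape}.

(ii) By (i) and \eqref{shape}, $y\in\theta_{x,t-c}$ for some $0\le c\ls1$. This ellipsoid meets both $\theta_{x,t}$ and $\theta_{y,t'}$, and \eqref{shape} applies to each pair.
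\end{proof}

\section{Hardy Spaces with Variable Anisotropy}\label{s3}

Fix $0<p\le1$. Let $N=N_p(\Theta)$ and $\widetilde N$ be the least integers with
\begin{equation}\label{NN}
a_6N>\frac{\max(1,a_4)n+1}{p},\qquad a_6\widetilde N>a_4N+1.
\end{equation}

\begin{definition}[\cite{dpw}]
A {\it test function at $x$} is a function
\[
\psi(y)=|\det M_{x,t}|^{-1}\varphi\bigl(M_{x,t}^{-1}(x-y)\bigr),
\]
where $t\in\R$, $\varphi\in\mathcal S$, and $|\partial^\alpha\varphi(u)|\le(1+|u|)^{-\widetilde N}$ for $|\alpha|\le N$. For $f\in\mathcal S'$, let $M^\circ f(x)$ be the supremum of $|\langle f,\psi\rangle|$ over the test functions at $x$. The space $\Hp$ consists of all $f\in\mathcal S'$ with $\|f\|_\Hp:=\|M^\circ f\|_p<\infty$.
\end{definition}

No regularity of $x\mapsto M_{x,t}$ is assumed. If a maximal function is not measurable, its integrals are read as upper integrals, and the arguments below are unchanged. By Lemma \ref{geo}(i), a test function at $x$ of scale $t$ satisfies
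\begin{equation}\label{test}
|\partial_v^j\psi(y)|\ls2^t|v|_{x,t}^j\bigl(1+2^t\rho(x,y)\bigr)^{-a_6\widetilde N},\qquad0\le j\le N.
\end{equation}

\begin{definition}
A function $\psi\in C_c^\infty$ is a {\it bump at $(x,t)$} if $u\mapsto\psi(x+M_{x,t}u)$ is supported where $|u|\ls1$ and its derivatives of order at most $N$ are $\ls1$.
\end{definition}

By Lemma \ref{geo}, a bump at $(x,t)$ is supported where $\rho(x,\cdot)\ls2^{-t}$. It is also a bump at $(y,t')$ whenever $\rho(x,y)\ls2^{-t}$ and $|t-t'|\ls1$. Hence the product of a bump at $(x,t)$ and any bump of scale $t$ or $t\pm1$ is a bump at $(x,t)$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[\rm(i)] If $\psi$ is a bump at $(z,t)$ and $\rho(z,w)\ls2^{-t}$, then $2^t|\langle f,\psi\rangle|\ls M^\circ f(w)$.
\item[\rm(ii)] Test functions satisfy $\|\psi\|_1\ls1$, and $M^\circ$ is bounded on $L^2$.
\item[\rm(iii)] If $f_j,f\in\mathcal S'$ and $f_j\to f$ in $\mathcal D'$, then $\|f\|_\Hp\le\liminf\|f_j\|_\Hp$. The space $\Hp$ is complete.
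\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $\psi$ is a bump at $(w,t)$, so $2^t\psi$ is a bounded multiple of a test function at $w$.

(ii) Use \eqref{test} with $j=0$. Since $a_6\widetilde N>1$, we get $\|\psi\|_1\ls1$, and $M^\circ$ is dominated by the Hardy--Littlewood maximal operator over $\rho$-balls. That operator is bounded on $L^2$ \cite[Chapter III]{cw}.

(iii) Since $C_c^\infty$ is dense in $\mathcal S$, compactly supported test functions suffice to compute $M^\circ$. Hence $M^\circ f\le\liminf M^\circ f_j$, and Fatou's lemma gives the inequality. Next, a fixed $\psi\in\mathcal S$ is a multiple of a test function at each $x\in\theta_{0,0}$, with a factor independent of $x$ by \eqref{shape}. So $|\langle f,\psi\rangle|\le C_\psi\|f\|_\Hp$. A Cauchy sequence therefore converges in $\mathcal S'$, and then in $\Hp$ by the inequality just proved.
\end{proof}

\section{A Level Set Decomposition of Hardy Spaces}\label{s4}

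Fix an integer $L\ge N$. For each $t\in\Z$ choose a maximal set $\{z_i\}_{i\in I_t}$ of points at mutual $\rho$-distance at least $2^{-t}$, with disjoint index sets $I_t$. For $i\in I_t$ write $t_i=t$, $B_i=B(z_i,2^{-t})$, and $\lambda B_i=B(z_i,\lambda2^{-t})$. The balls $B_i$, $i\in I_t$, cover $\rn$, and the balls $(2\kappa)^{-1}B_i$ are disjoint. Comparing volumes, a ball of radius $\ls2^{-t}$ contains $\ls1$ of these points $z_i$.

By Lemma \ref{geo}(i) there is a fixed $\eta\in C_c^\infty$, $0\le\eta\le1$, such that $\eta_i:=\eta(M_{z_i,t}^{-1}(\cdot-z_i))$ equals $1$ on $B_i\cup\theta_{z_i,t}$. Put $\phi_i:=\eta_i/\sum_{j\in I_t}\eta_j$. The denominator is at least $1$, and locally it is a sum of boundedly many bumps. So $\phi_i$ is a bump at $(z_i,t)$, $\phi_i\gtrsim1$ on $\theta_{z_i,t}$, and $\sum_{i\in I_t}\phi_i=1$.

Let $\{e_{i,\mu}\}_\mu$ be a real orthonormal basis of the polynomials of degree at most $L$ for the measure $2^t\phi_i(y)\,dy$. In the variable $u=M_{z_i,t}^{-1}(y-z_i)$ this measure is $\gtrsim du$ on $\mathbb B^n$. Hence the $e_{i,\mu}$ have bounded coefficients in $u$, and $e_{i,\mu}\phi_i$ is a bump at $(z_i,t)$. Define
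\[
E_t(x,y):=2^t\sum_{i\in I_t}\sum_\mu(e_{i,\mu}\phi_i)(x)\,(e_{i,\mu}\phi_i)(y),\qquad E_tf(x):=\langle f,E_t(x,\cdot)\rangle.
\]
We need three properties of this kernel: it is smooth and symmetric, $2^{-t}E_t(x,\cdot)$ is a bump at $(x,t)$, and $E_tP=\sum_{i\in I_t}\phi_iP=P$ for all polynomials $P$ of degree at most $L$.

For $f\in\mathcal S'$ and $i\in I_t$ set
\[
d_i:=(E_{t+1}-E_t)(\phi_if).
\]
Then $d_i\in C_c^\infty(A_1B_i)$ for a constant $A_1\ge1$. The moments of $d_i$ of order at most $L$ vanish, because $\int d_iP=\langle\phi_if,E_{t+1}P-E_tP\rangle=0$. Lemma \ref{basic}(i), applied to $2^{-t}E_t(x,\cdot)$ and $2^{-t}\phi_i\,(E_{t+1}-E_t)(x,\cdot)$, gives
\begin{equation}\label{point}
|E_tf(x)|+\sum_{i\in I_t}|d_i(x)|\ls M^\circ f(w)\qquad\text{if }\rho(x,w)\ls2^{-t}.
\end{equation}

Now fix $A\ge2\kappa A_1$, let $f\in\Hp$, and put $m_i:=\inf_{AB_i}M^\circ f$. By \eqref{point}, $\|d_i\|_\infty\ls m_i$, and $|E_tf|\ls m_i$ on $B_i$. Bounded overlap gives
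\begin{equation}\label{mi}
\sum_{i\in I_t}m_i\le\Bigl(\sum_{i\in I_t}m_i^p\Bigr)^{1/p}\ls2^{t/p}\|f\|_\Hp.
\end{equation}
Therefore $\|E_tf\|_q+\sum_{i\in I_t}\|d_i\|_q\ls2^{t(1/p-1/q)}\|f\|_\Hp$ for $q=2,\infty$. Since $\sum_{i\in I_t}d_i=E_{t+1}f-E_tf$, we obtain for each $\tau\in\Z$
\begin{equation}\label{series}
E_\tau f=\sum_{t_i<\tau}d_i,\qquad\text{absolutely in $L^2$ and in $L^\infty$.}
\end{equation}

\begin{lemma}\label{conv}
As $t\to\infty$, $E_tf\to f$ in $L^2$ if $f\in L^2$, and in $\mathcal D'$ if $f\in\Hp$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty$ and let $t\ge0$. Constants in this proof may depend on $\psi$. The points $z_i$, $i\in I_t$, with $\phi_i(E_t\psi-\psi)\not\equiv0$ lie in a fixed ellipsoid $\theta_{0,-c}$, $c\geq0$. For these, $\|M_{z_i,t}\|\ls2^{-a_6t}$ by \eqref{shape}. Let $P$ be the Taylor polynomial of $\psi$ at $z_i$ of degree $N-1$. In the variable $u=M_{z_i,t}^{-1}(y-z_i)$, the derivatives of $\psi-P$ of order $N$ are $\ls2^{-a_6Nt}$. Hence so are those of lower order where $|u|\ls1$. Since $E_t\psi-\psi=E_t(\psi-P)-(\psi-P)$ and $2^{-t}E_t(\cdot,y)$ is a bump at $(y,t)$, it follows that
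\[
2^{a_6Nt}\phi_i(E_t\psi-\psi)\quad\text{is a bump at }(z_i,t).
\]
In particular $E_t\psi\to\psi$ in $L^2$. The $E_t$ are uniformly bounded on $L^2$ by \eqref{point} and Lemma \ref{basic}(ii), which proves the first claim. For $f\in\Hp$, Lemma \ref{basic}(i), \eqref{mi}, and \eqref{NN} give
\[
|\langle E_tf-f,\psi\rangle|=|\langle f,E_t\psi-\psi\rangle|\ls2^{-t(1+a_6N)}\sum_{i\in I_t}m_i\ls2^{-t(1+a_6N-1/p)}\|f\|_\Hp\to0.\qedhere
\]
\end{proof}

For $k,\tau\in\Z$, let $\Omega_k$ be the interior of $\{M^\circ f\ge2^k\}$, and put
\[
J_k:=\{i:\ t_i<\tau,\ 2^k\le m_i<2^{k+1}\},\qquad h_k:=\sum_{i\in J_k}d_i.
\]
Here $J_k$ and $h_k$ depend on $\tau$, but $\Omega_k$ does not. We have $AB_i\subset\Omega_k$ for $i\in J_k$, and $d_i=0$ if $m_i=0$. Also,
\begin{equation}\label{levels}
E_\tau f=\sum_{k\in\Z}h_k\ \text{ in }L^2,\qquad\sum_{k\in\Z}2^{kp}|\Omega_k|\ls\|f\|_\Hp^p.
\end{equation}

\begin{lemma}\label{stop}
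Uniformly in $\tau$, we have $|h_k|\ls2^k\mathbf 1_{\Omega_k}$.
\end{lemma}

\begin{proof}
Clearly $h_k=0$ off $\Omega_k$. It suffices to show that $g:=\sum_{t_i<\tau,\ m_i<\lambda}d_i$ satisfies $|g|\ls\lambda$, since $h_k$ is the difference of these functions for $\lambda=2^{k+1}$ and $\lambda=2^k$.

Fix $x$ with $g(x)\ne0$. Among the terms of $g$ that do not vanish at $x$, choose $d_j$ with $t_j$ largest. Fix an integer $\nu$ with $2^\nu\ge4\kappa^2$. If $d_i(x)\ne0$ and $t_i<t_j-\nu$, then every $w\in AB_j$ satisfies
\[
\rho(w,z_i)\le\kappa\rho(w,x)+\kappa\rho(x,z_i)<\kappa^2(A+A_1)2^{-t_j}+\kappa A_12^{-t_i}\le A2^{-t_i}.
\]
Thus $AB_j\subset AB_i$ and $m_i\le m_j<\lambda$, so $d_i$ is a term of $g$. By \eqref{series}, these terms add up at $x$ to $E_{t_j-\nu}f(x)$. Consequently
\[
|g(x)|\le|E_{t_j-\nu}f(x)|+\sum_{t_j-\nu\le t_i\le t_j}|d_i(x)|.
\]
Now apply \eqref{point} with a point $w\in AB_j$ at which $M^\circ f(w)<\lambda$.
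\end{proof}

We call $S$ {\it sublinear} if $0\le S(f+g)\le Sf+Sg$ and $S(cf)=|c|Sf$. If $S$ is also bounded on $L^2$, then $S(\sum f_j)\le\sum Sf_j$ a.e.\ for every series that converges in $L^2$. Indeed, $S$ of the remainder tends to $0$ a.e.\ along a subsequence.

\begin{theorem}\label{crit}
Let $S$ be sublinear and bounded on $L^2$. Suppose there are $\sigma>1/p$, $A_0\ge1$, and $L\ge N$ such that
\begin{equation}\label{hyp}
Sd(x)\ls\|d\|_\infty\Bigl(\frac r{\rho(x,z)}\Bigr)^\sigma\qquad\text{for a.e.\ $x$ with }\rho(x,z)\ge A_0r,
\end{equation}
whenever $d\in C_c^\infty(B(z,r))$ has vanishing moments up to order $L$. Then $\|Sf\|_p\ls\|f\|_\Hp$ for all $f\in L^2\cap\Hp$.
\end{theorem}

\begin{proof}
Use the construction above with this $L$ and with $A=2\kappa A_0A_1$. We claim that for every $f\in\Hp$, uniformly in $\tau$,
\begin{equation}\label{key}
\|Sh_k\|_p^p\ls2^{kp}|\Omega_k|.
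\end{equation}
On $\Omega_k$, H\"older's inequality and Lemma \ref{stop} give
\[
\int_{\Omega_k}(Sh_k)^p\le|\Omega_k|^{1-p/2}\|Sh_k\|_2^p\ls2^{kp}|\Omega_k|.
\]
Off $\Omega_k$, \eqref{hyp} applies to each $d_i$, $i\in J_k$, because $AB_i\subset\Omega_k$. Let $\varepsilon=\sigma p-1>0$ and $\delta(y)=\inf_{x\notin\Omega_k}\rho(x,y)$. By \eqref{tail},
\[
\int_{\Omega_k^\complement}(Sh_k)^p\le\sum_{i\in J_k}\int_{\Omega_k^\complement}(Sd_i)^p\ls2^{kp}\sum_{i\in J_k}|B_i|\Bigl(\frac{2^{-t_i}}{\delta(z_i)}\Bigr)^\varepsilon.
\]
Since $\delta(z_i)\ge2\kappa2^{-t_i}$, we have $2^{-t_i}\le\delta(y)\ls\delta(z_i)$ for $y\in B_i$. The balls of each scale have bounded overlap, so the last sum is
\[
\ls\int_{\Omega_k}\ \sum_{t\in\Z:\ 2^{-t}\le\delta(y)}\Bigl(\frac{2^{-t}}{\delta(y)}\Bigr)^\varepsilon dy\ls|\Omega_k|.
\]
This proves \eqref{key}.

By \eqref{levels} and \eqref{key}, $\|SE_\tau f\|_p^p\le\sum_k\|Sh_k\|_p^p\ls\|f\|_\Hp^p$. If also $f\in L^2$, then $SE_\tau f\to Sf$ in $L^2$ by Lemma \ref{conv}. Fatou's lemma along an a.e.\ convergent subsequence finishes the proof.
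\end{proof}

\section{Singular Integrals with Variable Anisotropy}\label{s5}

The next two definitions are from \cite{bll}.

\begin{definition}
Let $s\ge1$ be an integer. A bounded linear operator $T$ on $L^2$ is a {\it variable anisotropic singular integral operator} (VASIO) {\it of order $s$} if
\[
Tf(x)=\int K(x,y)f(y)\,dy\qquad\text{for }f\in C_c^\infty,\ x\notin\supp f,
\]
where $K$ is $C^s$ in $y$ off the diagonal and, with $m=-\log_2\rho(x,y)$,
\begin{equation}\label{ker}
\bigl|\partial^\alpha_y[K(\cdot,M_{y,m}\cdot)](x,M_{y,m}^{-1}y)\bigr|\le C/\rho(x,y),\qquad x\ne y,\ |\alpha|\le s.
\end{equation}
\end{definition}

The definition in \cite{bll} also lists H\"ormander's condition, which we shall not need.

\begin{definition}\label{mom}
Let $0\le l<a_6s/a_4$ and $1<q<\infty$. A VASIO $T$ of order $s$ satisfies $T^*(x^\alpha)=0$ for $|\alpha|\le l$ if $Tf$ has vanishing moments up to order $l$ whenever $f\in L^q$ has compact support and vanishing moments up to order $s-1$.
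\end{definition}

We use Definition \ref{mom} only for $f\in C_c^\infty$, so $q$ plays no role.

In the remaining estimates, for points $x\ne z$ we write
\[
R=\rho(x,z)=2^{-m},\qquad U=B\bigl(z,R/(2\kappa)\bigr).
\]
For $y\in U$ the triangle inequality gives $\rho(x,y)\sim R$.

\begin{lemma}\label{taylor}
Let $j\ge1$, and let $F\in C^j(U)$ satisfy $|\partial_v^jF|\ls R^{-1}|v|_{z,m}^j$ on $U$ for all $v$. If $P$ is the Taylor polynomial of $F$ at $z$ of degree $j-1$, then
\[
|F(y)-P(y)|\ls R^{-1}\bigl(\rho(y,z)/R\bigr)^{a_6j},\qquad y\in U.
\]
\end{lemma}

\begin{proof}
The segment from $z$ to $y$ lies in $U$, so Taylor's formula bounds the left side by a multiple of $R^{-1}|y-z|_{z,m}^j$. Apply Lemma \ref{geo}(i).
\end{proof}

\begin{lemma}\label{decay}
Let $T$ be a {\rm VASIO} of order $s$. Let $d\in C_c^\infty(B(z,r))$ have vanishing moments up to order $s-1$, with $|d|\le1$. Then
\begin{align}
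|Td(x)|&\ls\bigl(r/\rho(x,z)\bigr)^{1+a_6s}&&\text{if }\rho(x,z)\ge2\kappa r,\label{dec1}\\
\int|Td(y)|\,\rho(y,z)^\beta\,dy&\le C_\beta\,r^{1+\beta}&&\text{if }0\le\beta<a_6s.\label{dec2}
\end{align}
\end{lemma}

\begin{proof}
If $R\ge2\kappa r$, then $B(z,r)\subset U$. By \eqref{ker} and Lemma \ref{geo}(ii), $F=K(x,\cdot)$ satisfies the hypothesis of Lemma \ref{taylor} with $j=s$. Hence
\[
|Td(x)|=\Bigl|\int(F-P)d\Bigr|\ls rR^{-1}(r/R)^{a_6s}.
\]
For \eqref{dec2}, use Cauchy--Schwarz and $\|Td\|_2\ls r^{1/2}$ on $B(z,2\kappa r)$. Outside that ball use \eqref{dec1} and \eqref{tail}.
\end{proof}

By \eqref{dec2} and Lemma \ref{geo}(i), the moments of $Td$ of order $l<a_6s/a_4$ converge absolutely. The main results read as follows.

\begin{theorem}\label{mainH}
Let $\Theta$ be a continuous ellipsoid cover, $0<p\le1$, and $l=\lfloor(1/p-1)/a_6\rfloor$. Let $T$ be a {\rm VASIO} of order $s>a_4l/a_6$ with $T^*(x^\alpha)=0$ for $|\alpha|\le l$. Then the restriction of $T$ to $L^2\cap\Hp$ has a unique bounded extension $\Hp\to\Hp$.
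\end{theorem}

\begin{theorem}\label{mainL}
Let $\Theta$ be a continuous ellipsoid cover, $0<p\le1$, and let $T$ be a {\rm VASIO} of order $s>(1/p-1)/a_6$. Then the restriction of $T$ to $L^2\cap\Hp$ has a unique bounded extension $\Hp\to L^p$.
\end{theorem}

\begin{remark}
Theorem \ref{mainL} is \cite[Theorem 5.12]{bll}. Theorem \ref{mainH} contains \cite[Theorem 5.11]{bll}, which is the same statement with $N_p(\Theta)$ in place of $l$; indeed, $l<N_p(\Theta)$ by \eqref{NN}. For the cover by Euclidean balls, $a_4=a_6=1/n$. In that case $N_p(\Theta)>n(n+1)/p$, while our hypotheses become the classical ones, $l=\lfloor n(1/p-1)\rfloor$ and $s>l$.
\end{remark}

\section{Proofs of Theorems \ref{mainH} and \ref{mainL}}\label{s6}

It remains to check \eqref{hyp} for $M^\circ T$ and to prove density.

\begin{lemma}\label{maxdecay}
Let $T$ and $l$ be as in Theorem \ref{mainH}, and fix $\beta$ with $1/p-1<\beta<a_6(l+1)$. For $d$ as in Lemma \ref{decay},
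\[
M^\circ(Td)(x)\ls\bigl(r/\rho(x,z)\bigr)^{1+\beta}\qquad\text{if }\rho(x,z)\ge4\kappa^2r.
\]
\end{lemma}

\begin{proof}
We have $l+1\le N$ by \eqref{NN}, and $l+1\le s$ because $a_6\le a_4$. In particular $\gamma:=\max(\beta,a_4l)<a_6s$.

Let $\psi$ be a test function at $x$ of scale $t$, and put $\lambda=2^tR$. By \eqref{shape} and Lemma \ref{geo}(ii), $|v|_{x,t}\ls(1+\lambda)^{a_4}|v|_{z,m}$. So \eqref{test} and \eqref{NN} give, on $U$ and for $j\le N$,
\[
|\partial_v^j\psi|\ls R^{-1}\lambda(1+\lambda)^{a_4N-a_6\widetilde N}|v|_{z,m}^j\le R^{-1}|v|_{z,m}^j.
\]
Let $P$ be the Taylor polynomial of $\psi$ at $z$ of degree $l$. By Lemma \ref{taylor} with $j=l+1$, and by Lemma \ref{geo}(i),
\begin{align*}
|\psi(y)-P(y)|&\ls R^{-1}\bigl(\rho(y,z)/R\bigr)^\beta&&\text{for }y\in U,\\
|P(y)|\ls R^{-1}(1+|y-z|_{z,m})^l&\ls R^{-1}\bigl(\rho(y,z)/R\bigr)^\gamma&&\text{for }y\notin U.
\end{align*}
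The moment condition gives $\int(Td)P=0$. Also $B(z,2\kappa r)\subset U$ and $\|\psi\|_1\ls1$. Hence \eqref{dec2} and \eqref{dec1} yield
\begin{align*}
|\langle Td,\psi\rangle|&\le\int_U|Td|\,|\psi-P|+\int_{U^\complement}|Td|\,|P|+\int_{U^\complement}|Td|\,|\psi|\\
&\ls(r/R)^{1+\beta}+(r/R)^{1+\gamma}+(r/R)^{1+a_6s}\ls(r/R)^{1+\beta}.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{dense}
The subspace $L^2\cap\Hp$ is dense in $\Hp$.
\end{lemma}

\begin{proof}
The identity is a VASIO of every order, with $K=0$, and it preserves moments. By Lemmas \ref{maxdecay} and \ref{basic}(ii), $S=M^\circ$ satisfies the hypotheses of Theorem \ref{crit}, and hence \eqref{key}.

Let $f\in\Hp$ and $k_0\in\Z$, and put $g_\tau=\sum_{k<k_0}h_k$. By Lemma \ref{stop} and \eqref{levels},
\[
\|g_\tau\|_2\ls\sum_{k<k_0}2^k|\Omega_k|^{1/2}\ls2^{k_0(1-p/2)}\|f\|_\Hp^{p/2}.
\]
So, along some sequence $\tau\to\infty$, $g_\tau$ converges weakly in $L^2$ to a function $g$. By Lemma \ref{conv}, $\sum_{k\ge k_0}h_k=E_\tau f-g_\tau\to f-g$ in $\mathcal D'$. Lemma \ref{basic}(iii) and \eqref{key} now give
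\[
\|f-g\|_\Hp^p\ls\sum_{k\ge k_0}2^{kp}|\Omega_k|.
\]
Thus $g\in L^2\cap\Hp$, and the right side tends to $0$ as $k_0\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainH}]
The operator $Sf=M^\circ(Tf)$ is sublinear and bounded on $L^2$. By Lemma \ref{maxdecay} it satisfies \eqref{hyp} with $\sigma=1+\beta>1/p$ and $L=\max(N,s)$. Theorem \ref{crit} gives $\|Tf\|_\Hp\ls\|f\|_\Hp$ on $L^2\cap\Hp$. This subspace is dense by Lemma \ref{dense}, and $\Hp$ is complete, so $T$ extends uniquely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainL}]
By \eqref{dec1}, $Sf=|Tf|$ satisfies \eqref{hyp} with $\sigma=1+a_6s>1/p$ and $L=\max(N,s)$. Theorem \ref{crit} gives $\|Tf\|_p\ls\|f\|_\Hp$ on $L^2\cap\Hp$. The extension exists and is unique by Lemma \ref{dense} and the completeness of $L^p$.
\end{proof}

\end{document}
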